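\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}

\newcommand{\BS}{\backslash}
\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\tagof}{tag}
\DeclareMathOperator{\body}{body}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\erase}{erase}
\DeclareMathOperator{\try}{try}
\DeclareMathOperator{\goal}{goal}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Start}{\mathsf{Start}}
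\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Close}{\mathsf{Close}}

\begin{document}
\sloppy

\title{Categorial grammars with unique category assignment: \\ three symbols are necessary and sufficient \\ for a hardest context-free language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a categorial grammar with unique category assignment,
every symbol of the alphabet has exactly one category.
Vishnikin and Okhotin have shown that every context-free language
is an inverse homomorphic image of a language defined by such a grammar;
in their construction, the alphabet and the set of primitive categories
grow with the grammar being encoded.
This paper determines the least resources needed for such an encoding.
It is proved that all context-free languages
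are inverse homomorphic images of the language of one grammar
that has three symbols, a single primitive category $p$,
and categories of order at most two:
its symbols are assigned $p$, $p/p$,
and a category with denominators $p$ and $p/p$.
These values are optimal simultaneously.
With two symbols and categories of any order,
as well as with first-order categories and any number of symbols,
already the finite language $\{\sigma, \sigma\sigma\}$ cannot be encoded.
\end{abstract}

\section{Introduction}

Categorial grammars, which originate in the work
of Ajdukiewicz~\cite{Ajdukiewicz} and Bar-Hillel~\cite{BarHillel},
keep all information about a language in the lexicon:
each symbol is given a finite set of categories,
and adjacent categories are combined by two cancellation rules.
By the theorem of Bar-Hillel, Gaifman and Shamir~\cite{BGS},
they define exactly the context-free languages without the empty string.

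This theorem depends on the freedom to give several categories to one symbol.
Grammars with \emph{unique category assignment}, also known as rigid grammars,
have only one category per symbol.
Kanazawa~\cite{Kanazawa} studied their learnability,
and Vishnikin~\cite{Vishnikin} proved that their languages
are not closed under the standard operations.
In the Lambek calculus, the same restriction causes no loss of power,
as shown by Safiullin~\cite{Safiullin},
whereas basic categorial grammars under this restriction
miss even some regular languages.

Nevertheless, Vishnikin and Okhotin~\cite{VO} proved
that every context-free language has the form $h^{-1}(L(G))$,
where $h$ is a homomorphism and $G$ is a grammar with unique category assignment.
Together with Greibach's theorem~\cite{Greibach},
this gives a \emph{hardest context-free language} defined by such a grammar.
Their construction expresses the choice between the rules of a context-free grammar
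by a long string of pairwise interacting categories of order up to three.
Every category it uses has to be a separate symbol,
and the numbers of symbols and of primitive categories depend on the grammar being encoded.

How small can such a grammar be?
For primitive categories, there are precedents in the Lambek calculus,
where one is known to be enough (Hendriks~\cite{Hendriks}, Kuznetsov~\cite{Kuznetsov}).
The size of the alphabet is a more delicate matter.
Usually, an alphabet is reduced to two symbols by a block code,
but here this method is not available,
because a symbol keeps its category in whichever block it occurs.
A rigid grammar over $k$ symbols is nothing more than $k$ categories and a target,
and it is not obvious that any small $k$ should suffice.

This paper shows that the exact answer is three.
A hardest context-free language is defined by a grammar of the form
\begin{equation*}
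	a \triangleright A, \qquad b \triangleright p/p, \qquad c \triangleright p,
\end{equation*}
where $A$ is obtained from $p$ by a series of divisions by $p$ and by $p/p$
(Theorem~\ref{main_theorem}).
It has one primitive category, and its categories are of order at most two.
No grammar with two symbols, no grammar with first-order categories,
and no grammar with only one kind of division
can define a hardest language (Theorem~\ref{lower_bound_theorem}).

The notation is fixed in Section~\ref{section_definitions}.
Section~\ref{section_stack} introduces a machine operating on a stack of counters,
and shows that three categories can check the programs of this machine;
every occurrence of $a$ corresponds to one counter.
A program may leave a choice of moves at every step,
but the choices made at different steps are independent.
Section~\ref{section_choice} develops a method of making them agree with each other.
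In Section~\ref{section_encoding}, this method is used
to encode an arbitrary context-free grammar.
The construction shares two ideas with the earlier work:
as in Greibach's proof~\cite{Greibach},
the image of a symbol lists all rules that begin with this symbol,
and, as in the proof by Vishnikin and Okhotin~\cite{VO},
the target category has zero count.
The lower bounds are established in Section~\ref{section_lower_bounds}.

\section{Definitions}\label{section_definitions}

All languages in this paper consist of non-empty strings.

\begin{definition}
\emph{Categories} are built from a finite set of \emph{primitive categories}
by two divisions: if $A$ and $B$ are categories, then so are $(A/B)$ and $(B \BS A)$.
In both cases, $A$ is the \emph{numerator} and $B$ is the \emph{denominator}.
A string of categories is \emph{reduced}
by repeatedly replacing a substring $A/B; B$ or $B; B \BS A$ with $A$.
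In such a step, $A/B$ or $B \BS A$ is the \emph{functor},
and $B$ is the \emph{argument}.
\end{definition}

\begin{definition}
A \emph{categorial grammar with unique category assignment} $G$
over an alphabet $\Omega$
assigns one category $A$ to each symbol $d \in \Omega$, written $d \triangleright A$,
and has a \emph{target category} $S$.
A string over $\Omega$ is \emph{reducible} to a category $C$
if the string of the categories of its symbols can be reduced to $C$.
The set of these strings is denoted by $L_G(C)$,
and the language defined by the grammar is $L(G)=L_G(S)$.
\end{definition}

\subsection{Additional terminology}

The \emph{order} of a primitive category is $0$,
and $\ord(A/B)=\ord(B \BS A)=\max(\ord A, \ord B+1)$.
Thus, the order is at most one if and only if all denominators are primitive.

The \emph{count} $\#_q$ of a primitive category $q$ (van Benthem~\cite{vanBenthem})
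equals $1$ on $q$, equals $0$ on other primitive categories,
and satisfies $\#_q(A/B)=\#_q(B \BS A)=\#_q(A)-\#_q(B)$.
Reductions preserve the sum of the counts in a string of categories.

The \emph{chain} of a category $A$ is the sequence $A_0=A, A_1, \ldots, A_m$,
in which $A_m$ is primitive,
and every other $A_i$ is either $A_{i+1}/D_i$ or $D_i \BS A_{i+1}$.
Accordingly, $D_i$ is called a \emph{right} or a \emph{left} denominator.
The path that descends from the root of a reduction tree through the functors
ends in a symbol, called the \emph{head}.
Reading this path upwards gives the following description of all reductions.

\begin{proposition}\label{head_proposition}
Let $d \triangleright A$.
A string $xdy$ is reducible to $C$, with the marked occurrence of $d$ as the head,
if and only if $C$ is an element $A_i$ of the chain of $A$,
the string $x$ is a concatenation of strings reducible
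to the left denominators among $D_{i-1}, \ldots, D_0$, in this order,
and $y$ is a concatenation of strings reducible
to the right denominators among $D_0, \ldots, D_{i-1}$, in this order.
\end{proposition}

\subsection{Hardest languages}

A context-free language $L_0 \subseteq \Omega^+$ is \emph{hardest}
if for every context-free language $L \subseteq \Sigma^+$
there is a homomorphism $h \colon \Sigma \to \Omega^+$ with $L=h^{-1}(L_0)$.
Two classical results on context-free grammars will be used.

\begin{oldtheorem}[Greibach~\cite{Greibach}]\label{greibach_theorem}
A hardest context-free language exists.
\end{oldtheorem}

\begin{oldtheorem}[Rosenkrantz~\cite{Rosenkrantz}, see also Engelfriet~\cite{Engelfriet}]\label{rosenkrantz_theorem}
Every context-free language without the empty string
is defined by a grammar in the double Greibach normal form,
that is, by a grammar in which the right-hand side of each rule
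begins and ends with a terminal symbol.
\end{oldtheorem}

\section{Simulation of a stack of counters}\label{section_stack}

The machine defined in this section has two parameters:
an integer $n \geqslant 2$
and a set $\Theta$ of non-zero integers lying strictly between $-n$ and $n$.
Denote $Q=\{-n+1, \ldots, n\}$.

\begin{definition}
A \emph{stack} is a finite sequence of non-zero integers between $-n$ and $n$,
called \emph{counters},
in which all counters except the last one, the \emph{top}, belong to $\Theta$.
A stack is \emph{open} if it is empty or its top is in $\Theta$.
There is one \emph{move} for each element of $Q \cup \{\star\}$:
\begin{itemize}
\item
	the move $1$ appends a new counter $1$ to an open stack;
\item
	the move $0$ removes the top, provided that it equals $-1$;
\item
	any other move $v \in Q$ replaces the top $v-1$ with $v$;
\item
	the move $\star$ replaces the top $n$ with $-n$.
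\end{itemize}
A move cannot be made if the stack is not of the required form.
A \emph{command} is either $\star$ or a set $V \subseteq Q$;
a set is executed by making any one move from it.
A \emph{program} is a string of commands.
It is \emph{balanced} if some execution of it
leads from the empty stack to the empty stack.
\end{definition}

From its creation to its removal, every counter undergoes the same sequence of moves:
\begin{equation}\label{life}
	1, \; 2, \; \ldots, \; n, \; \star, \; -n+1, \; \ldots, \; -1, \; 0.
\end{equation}

\begin{lemma}\label{balanced_lemma}
A non-empty program is balanced if and only if it has the form
\begin{equation*}
	\rho_1 V_1 \ldots \rho_n V_n \; \star \; \rho_{-n+1} V_{-n+1} \ldots \rho_0 V_0 \; \rho,
\end{equation*}
where $v \in V_v$ for each $v \in Q$,
the programs $\rho_v$ and $\rho$ are balanced,
and $\rho_v$ is empty unless $v-1 \in \Theta$.
\end{lemma}
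\begin{proof}
In an execution from the empty stack to the empty stack,
consider the counter created first.
The moves applied to it are~\eqref{life}.
Any moves made between two of them operate above this counter.
Hence they form an execution of a balanced program,
and they can occur only while the value of the counter is in $\Theta$;
note that $n, -n \notin \Theta$.
The moves made after its removal are an execution of a balanced program $\rho$.
The converse holds because a balanced program
can be executed on any open stack, leaving it unchanged.
\end{proof}

Programs are now encoded over the alphabet $\{a,b,c\}$.
Below, $[\,\cdot\,]$ is $1$ if the condition in brackets holds and $0$ otherwise,
and the products are taken in the increasing order of $j$.
For $V \subseteq Q$, let
\begin{equation*}
	\tagof(V) = b^{1+[1 \in V]} c,
	\qquad
	\body(V) = \prod_{j \in Q \setminus \{1\}} b^{[j \in V]} c.
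\end{equation*}
Let $\code(V)=\tagof(V)\body(V)$ and $\code(\star)=a$,
and extend $\code$ to programs by concatenation.
The two strings $bc$ and $bbc$ are called \emph{tags}.

The category of $a$ transcribes Lemma~\ref{balanced_lemma}.
Let $P$ be a nonterminal symbol. For each $v \in Q$, define
\begin{equation*}
	\eta_v =
	\begin{cases}
		bbP, & \text{if } v=1, \\
		P, & \text{if } v-1 \in \Theta, \\
		bP, & \text{otherwise},
	\end{cases}
	\qquad\qquad
	\xi_v = \prod_{j \in Q \setminus \{1\}} b^{[j=v]} P,
\end{equation*}
and let
\begin{equation*}
	U = \eta_1 \xi_1 \ldots \eta_n \xi_n \; a \; \eta_{-n+1} \xi_{-n+1} \ldots \eta_0 \xi_0 \; P.
\end{equation*}
This string begins with $bbP$; write $U=bbP \, U'$.

\begin{definition}
Let $U=X_1 \ldots X_s \, a \, Y_1 \ldots Y_t$, with $X_i, Y_j \in \{b,P\}$.
Interpret $b$ as the category $p/p$, and $P$ as the primitive category $p$, and let
\begin{equation*}
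	A = \big( \cdots \big( \big( X_s \BS ( \cdots \BS (X_1 \BS p) \cdots ) \big) / Y_t \big) \cdots \big) / Y_1.
\end{equation*}
The grammar $G_{n,\Theta}$ has the assignments
$a \triangleright A$, $b \triangleright p/p$, $c \triangleright p$,
and its target category is
\begin{equation*}
	T = X_3 \BS (X_2 \BS (X_1 \BS p)) = p \BS \big( (p/p) \BS ((p/p) \BS p) \big).
\end{equation*}
\end{definition}

Every element of the chain of $A$, except for $p$, contains a left division.
Hence, by Proposition~\ref{head_proposition},
the only string reducible to $p/p$ is $b$,
the strings reducible to $p$ are exactly those derived from $P$ by the context-free rules
\begin{equation}\label{three_rules}
	P \to c \ | \ bP \ | \ U,
\end{equation}
and $L(G_{n,\Theta})$ is the set of strings derived from $U'$ by these rules.

The idea of the encoding is that the rule $P \to bP$ absorbs any surplus symbols $b$,
so that a symbol $b$ in a code is a permission that need not be used.
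The rule $P \to U$ needs two symbols $b$ to begin.
Where $U$ takes one of them away by $\eta_v=bP$,
no nested application of this rule can start.

\begin{lemma}\label{code_lemma}
Let $\pi$ be a program and let $\tau$ be a tag.
Then $\code(\pi)\tau$ is derived from $P$ if and only if $\pi$ is balanced.
\end{lemma}
\begin{proof}
Every string derived from $P$ is either $b^j c$,
or $b^j y$ with $y$ derived from $U$, and in the latter case $y$ begins with $bb$.
This proves the first claim.

\begin{claim}\label{short_claim}
If a string derived from $P$ does not begin with $bb$, then it is $c$ or $bc$.
\end{claim}

\begin{claim}\label{body_claim}
If $v \in V \cup \{1\}$, then $\body(V)$ is derived from $\xi_v$.
Conversely, if a string $y$ derived from $\xi_v$
is a prefix of a string that begins with $\body(V)$,
then $y=\body(V)$ and $v \in V \cup \{1\}$.
\end{claim}

The first part is immediate.
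For the second part, match the factors $b^{[j=v]}P$ of $\xi_v$
with the factors $b^{[j \in V]}c$ of $\body(V)$ from left to right.
By Claim~\ref{short_claim}, each $P$ stops at the nearest $c$,
so the factors correspond to each other one to one.
The factor with $j=v$, which exists for $v \neq 1$, requires $v \in V$.

\begin{claim}\label{prefix_claim}
Let $y$ be a prefix of $\code(\pi)\tau$ derived from $P$.
Then $y$ consists of the code of a balanced prefix of $\pi$
and of the tag that immediately follows this code.
\end{claim}

The proof is by induction on $|y|$, for all $\pi$ and $\tau$ at once.
The string $\code(\pi)\tau$ begins with a tag or with $a$.
If $y=b^jc$, then $y$ is this tag, and the prefix of $\pi$ is empty.
Otherwise, $y=b^jy'$, with $y'$ derived from $U$.
Since $\code(\pi)\tau$ does not begin with $bbb$, it follows that $j=0$.

Consider the factors of $U$ from left to right.
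Assume that the part of $y$ derived from $\eta_v$ begins at a boundary,
meaning that the rest of the string is $\code(\pi')\tau$ for a suffix $\pi'$ of $\pi$.
This is true for $\eta_1$. There are three cases.
\begin{itemize}
\item
	If $\eta_v=bbP$, that is, $v=1$, then, by Claim~\ref{short_claim},
	it derives exactly the next tag, and this tag is $bbc$.
\item
	If $\eta_v=bP$, then, by the same claim, it derives exactly the next tag.
\item
	If $\eta_v=P$, then, by the induction hypothesis,
	it derives the code of a balanced program $\rho_v$ and the tag following it.
\end{itemize}
In the first two cases, let $\rho_v$ be empty.
The tag just read is not the final $\tau$, because $\xi_v$ is still to be matched.
So it is the tag of some command $V_v$.
By Claim~\ref{body_claim}, the factor $\xi_v$ derives $\body(V_v)$, and $v \in V_v$;
for $v=1$, the latter follows from the tag being $bbc$.
Thus, the next factor of $U$ again begins at a boundary.
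In particular, so does the symbol $a$,
which therefore matches the code of a command $\star$ and ends at a boundary.
The last $P$ of $U$ derives the code of a balanced program and the next tag,
by the induction hypothesis.
The commands read form a balanced program by Lemma~\ref{balanced_lemma},
which proves the claim.

If $y$ is the entire string $\code(\pi)\tau$,
then the tag in Claim~\ref{prefix_claim} is not followed by a body.
Hence it is the final $\tau$, and $\pi$ is balanced.

The converse is proved by induction on the length of $\pi$.
Both tags are derived from $P$, which settles the case of the empty program.
Otherwise, decompose $\pi$ as in Lemma~\ref{balanced_lemma} and apply the rule $P \to U$.
Each $\eta_v$ derives $\code(\rho_v)\tagof(V_v)$:
this is the induction hypothesis if $\eta_v=P$,
and in the other cases $\rho_v$ is empty,
$bP$ derives both tags, and $bbP$ derives $\tagof(V_1)=bbc$.
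Each $\xi_v$ derives $\body(V_v)$,
and the last $P$ derives $\code(\rho)\tau$.
\end{proof}

The target category $T$ omits the first tag.
The effect is that the first command of a program is always read as $\{1\}$.
This will allow the image of a symbol
to behave differently at the beginning of a string.

\begin{lemma}\label{target_lemma}
Let $V \subseteq Q$ and let $\pi$ be a program.
The string $\body(V)\code(\pi)bc$ is in $L(G_{n,\Theta})$
if and only if the program $\{1\}\pi$ is balanced.
\end{lemma}
\begin{proof}
Denote this string by $x$.
If $x$ is derived from $U'$, then $bbcx$ is derived from $P$.
Conversely, let $bbcx$ be derived from $P$.
By Claim~\ref{short_claim}, the first rule is not $P \to bP$;
hence it is $P \to bbPU'$, where $P$ derives $c$ by the same claim,
and $U'$ derives $x$.

Since $bbcx=\code((V \cup \{1\})\pi)bc$, Lemma~\ref{code_lemma} shows
that $x \in L(G_{n,\Theta})$ if and only if $(V \cup \{1\})\pi$ is balanced.
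It remains to note that $1$ is the only move possible on the empty stack.
\end{proof}

\section{Simulation of choice}\label{section_choice}

A program is \emph{straight} if each of its commands is $\star$ or a singleton;
it is then identified with its sequence of moves.
For $0<|j|<n$, cut the sequence~\eqref{life} right after the move $j$,
and denote the two parts by $\push(j)$ and $\pop(j)$.
For a sequence of counters $\beta=(j_1, \ldots, j_m)$, let
\begin{equation*}
	\push(\beta)=\push(j_1) \ldots \push(j_m),
	\qquad
	\pop(\beta)=\pop(j_m) \ldots \pop(j_1).
\end{equation*}
If $j_1, \ldots, j_{m-1} \in \Theta$,
then $\push(\beta)$ is executable exactly on the open stacks, and appends $\beta$.
The program $\pop(\beta)$ is executable exactly on the stacks ending with $\beta$,
and removes this suffix.
For $j>0$, the programs $\push(j)=1, \ldots, j$ and $\pop(-j)=-j+1, \ldots, 0$
have length $j$ and do not contain $\star$.

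Let $\omega=v_1 \ldots v_\ell$ and $\omega'=v'_1 \ldots v'_\ell$
be straight programs of the same length without $\star$,
each executable on some stack. Denote
\begin{equation*}
	\omega \vee \omega' = \{v_1,v'_1\} \ldots \{v_\ell,v'_\ell\}.
\end{equation*}
This program is intended to choose between $\omega$ and $\omega'$,
but in general an execution may switch from one to the other halfway.
The following condition rules this out.

\begin{definition}
A position $t<\ell$ is a \emph{joint} of $\omega$ if $v_t=0$ or $v_{t+1}=1$.
Two programs $\omega$ and $\omega'$ as above are \emph{compatible} if
\begin{enumerate}
\item[(i)]
	$v_t \neq v'_t$ for all $t$, and
\item[(ii)]
	whenever $t$ is a joint of one of them,
	it is not a joint of the other,
	and the $t$-th move of the other is not in $\Theta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{choice_lemma}
If $\omega$ and $\omega'$ are compatible,
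then every execution of $\omega \vee \omega'$
is an execution of $\omega$ or an execution of $\omega'$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to show
that the move $v_t$ cannot be followed by the move $v'_{t+1}$.
Suppose it is.

Let $t$ not be a joint of $\omega'$.
Since $\omega'$ is executable, $v'_{t+1}=v'_t+1 \neq 1$,
and this move needs the top $v'_t$.
If $v_t \neq 0$, then the top is $v_t$, which differs from $v'_t$ by~(i).
If $v_t=0$, then the top, if any, has just been uncovered and belongs to $\Theta$,
whereas $v'_t \notin \Theta$ by~(ii).

Let $t$ be a joint of $\omega'$.
By~(ii), $v_t \neq 0$ and $v_t \notin \Theta$.
After the move $v_t$, the top is $v_t$ and the stack is not open,
and so $v'_{t+1}=v_t+1 \neq 1$.
As $t$ is a joint of $\omega'$, this implies $v'_t=0$.
Then, in an execution of $\omega'$ itself,
the move $v'_{t+1}$ is applied to a counter that has just been uncovered.
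The value of this counter is $v_t$, and hence $v_t \in \Theta$, a contradiction.
\end{proof}

The move $\star$ can never be made optional.
It can, however, be spent on a counter created only for this purpose.

\begin{example}
Let $-1, 1 \in \Theta$, and consider the program $\{0,1\}\pop(1)$.
If it begins with the move $1$, then it removes the counter it has just created,
and the stack is unchanged.
If it begins with the move $0$, then it erases the suffix $(1,-1)$.
\end{example}

The next lemma is the general form of this example.
An \emph{outcome} of a program on a stack is any stack obtained by executing it.

\begin{lemma}\label{erase_lemma}
Let $\beta$ be a sequence of positive counters from $\Theta$,
let $\alpha$ be a sequence of negative counters from $\Theta$,
both non-empty, and let $\pop(\alpha)$ and $\push(\beta)$ be compatible.
Then the outcomes of the program
\begin{equation*}
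	\erase(\beta;\alpha) = \big(\pop(\alpha) \vee \push(\beta)\big) \pop(\beta)
\end{equation*}
on a stack $\gamma$ are exactly the following:
$\gamma$, if $\gamma$ is open;
and $\gamma'$, if $\gamma=\gamma'\beta\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{choice_lemma}, the program is executed
as $\push(\beta)\pop(\beta)$ or as $\pop(\alpha)\pop(\beta)$.
\end{proof}

Optional rewriting of the top of the stack is implemented in a similar way.
This time there is an unwanted outcome,
which is marked by leaving a counter $3$ in the stack.

\begin{lemma}\label{try_lemma}
Let $\omega$ be a straight program of length $\ell>3$ without $\star$,
which is executable exactly on the stacks ending with $\lambda$,
and replaces this suffix with a non-empty sequence $\mu$
whose last counter is in $\Theta \setminus \{3\}$.
Let $\beta=(\ell-3,3)$, assume that $\ell-3$, $3$ and $-\ell$ are in $\Theta$,
and let $\push(\beta)$ be compatible both with $\omega$ and with $\pop(-\ell)$.
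Then the outcomes of the program
\begin{equation*}
	\try(\omega) = \big(\omega \vee \push(\beta)\big) \push(-\ell) \erase(\beta;-\ell)
\end{equation*}
on a stack $\gamma$ are exactly the following:
\begin{enumerate}
\item[(a)] $\gamma$, if $\gamma$ is open;
\item[(b)] $\gamma'\mu(-\ell)$, if $\gamma=\gamma'\lambda$;
\item[(c)] $\gamma\beta(-\ell)$, if $\gamma$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\omega$ is chosen, then the stack before $\erase(\beta;-\ell)$ is $\gamma'\mu(-\ell)$.
Since $\mu$ does not end with $3$, nothing can be erased, and the outcome is~(b).
If $\push(\beta)$ is chosen, then that stack is $\gamma\beta(-\ell)$,
and Lemma~\ref{erase_lemma} gives (a) and~(c).
By Lemma~\ref{choice_lemma}, there are no other executions.
\end{proof}

\section{Encoding grammars in three categories}\label{section_encoding}

Let $L \subseteq \Sigma^+$ be a context-free language.
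Take a grammar for $L$ given by Theorem~\ref{rosenkrantz_theorem},
and in each rule replace every terminal symbol $\sigma$ outside the first position
with a new nonterminal symbol whose only rule produces $\sigma$.
In the resulting grammar $(\Sigma,N,R,S)$, every rule $r \in R$ has the form
\begin{equation*}
	X_r \to \sigma_r Y_{r,1} \ldots Y_{r,m_r}
	\qquad (m_r \geqslant 0, \; \sigma_r \in \Sigma, \; X_r, Y_{r,i} \in N),
\end{equation*}
and the following property holds:
\begin{equation}\label{last_property}
	\text{if } m_r \geqslant 1, \text{ then } X_r \text{ is not the last symbol of any rule.}
\end{equation}

Choose a number $k_0$ and numbers $k(r,i)=k(r,0)+10i$,
for $r \in R$ and $0 \leqslant i \leqslant m_r$,
so that they are all distinct, at least $15$, and congruent to $5$ modulo $10$.
Let $K$ be the set of these numbers.
Define $\goal(k_0)=S$ and $\goal(k(r,i))=Y_{r,i}$ for $i \geqslant 1$;
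on the numbers $k(r,0)$, this function is undefined.
The parameters of the machine are $n=\max K+3$ and
\begin{equation*}
	\Theta = \{-2, \, -1, \, 3, \, 10, \, k_0+2\} \cup \set{k-2, \; k, \; -k, \; -k-1}{k \in K}.
\end{equation*}

The stack will hold the unfinished rules of a leftmost derivation.
It consists of the \emph{bottom} $F_0$ and of \emph{frames} $F(r,i)$:
\begin{equation*}
	F_0=(k_0+2, \, -k_0),
	\qquad
	F(r,i)=\big(k(r,0), \, \underbrace{10, \ldots, 10}_{i}, \, -k(r,i)\big).
\end{equation*}
A frame $F(r,i)$ means that the rule $r$ is being applied,
and the derivations from its first $i$ nonterminal symbols have been started.
The frame is \emph{complete} if $i=m_r$.

The stack is operated by the following programs,
each shown with the replacement of a suffix that it may perform:
\begin{align*}
	\Start &= \try(2, 3, \ldots, k_0+2),
		& (1) &\mapsto (k_0+2, \, -k_0-1), \\
	\Adv_k &= \try\big(\pop(-k,-1)\push(10)\big),
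		& (-k, \, -1) &\mapsto (10, \, -k-11), \\
	\Call_{k,r} &= \try\big(\{-k\}\push(k')\big),
		& (-k-1) &\mapsto (-k, \, k', \, -k'-1), \\
	\Ret_r &= \erase\big(\beta_r; -k(r,m_r)\big),
		& F(r,m_r) &\mapsto \varepsilon, \\
	\End &= \erase\big(k_0+2; \, -k_0, -2\big),
		& F_0 \, (-2) &\mapsto \varepsilon.
\end{align*}
Here $\Adv_k$ is defined for every $k=k(r,i)$ with $i<m_r$.
The program $\Call_{k,r}$ is defined whenever $\goal(k)=X_r$, and $k'$ stands for $k(r,0)$.
The sequence $\beta_r$ is $F(r,m_r)$ without its last counter.

\begin{lemma}
These programs satisfy the conditions of Lemmata~\ref{erase_lemma} and~\ref{try_lemma}.
\end{lemma}
\begin{proof}
For $\Start$, $\Adv_k$ and $\Call_{k,r}$,
the length $\ell$ equals $k_0+1$, $k+11$ and $k'+1$, respectively.
In each case, $\ell-1 \in K$, and so $\ell-3$ and $-\ell$ are in $\Theta$.
The sequence $\mu$ ends with $k_0+2$, $10$ and $k'$, respectively.
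All counters in the arguments of $\erase$ are in $\Theta$ as well.

It remains to check compatibility.
The table lists all pairs of programs concerned and all their joints.
For each joint, it gives the move made at that position by the program
that has no joint there.
\begin{center}
\small
\begin{tabular}{llll}
\toprule
$\omega$ & $\omega'$ & joints & the other move \\
\midrule
$2, \ldots, k_0+2$ & $\push(k_0-2,3)$ & $k_0-2$ & $k_0-1$ \\
$\pop(-k,-1)\push(10)$ & $\push(k+8,3)$ & $1; \; k+1; \; k+8$ & $1; \; k+1; \; 7$ \\
$\{-k\}\push(k')$ & $\push(k'-2,3)$ & $1; \; k'-2$ & $1; \; k'-3$ \\
$\pop(-k-1)$, $k \in K$ & $\push(k-2,3)$ & $k-2$ & $-3$ \\
$\pop(-k(r,m_r))$ & $\push(\beta_r)$ & $k(r,i)$, $i<m_r$ & $-10(m_r-i)$ \\
$\pop(-k_0,-2)$ & $\push(k_0+2)$ & $2$ & $2$ \\
\bottomrule
\end{tabular}
\end{center}
The positive elements of $\Theta$ are $10$, $k_0+2 \geqslant 17$,
and some numbers congruent to $3$ or $5$ modulo $10$.
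Its negative elements include neither $-3$ nor any multiple of $10$.
Hence, no number in the last column is in $\Theta$, and condition~(ii) holds.

For condition~(i), note that in the last three rows
all moves of $\omega$ are non-positive and all moves of $\omega'$ are positive.
In the first three rows, $v'_t \leqslant 3 < v_t$ at the last three positions.
At every other position, $v'_t=t$,
whereas $v_t=t+1$ in the first row, and $v_t<t$ in the second and the third.
\end{proof}

For each symbol $\sigma \in \Sigma$, define the program
$\pi_\sigma = \Read_\sigma \, \Close \, \push(-2) \, \End$, where
\begin{align*}
	\Read_\sigma &= \{-1\} \; \Start \;
		\Big(\prod_k \Adv_k\Big)
		\Big(\prod_{k,r \colon \sigma_r=\sigma} \Call_{k,r}\Big)
		\set{-k(r,0)}{r \in R}, \\
	\Close &= \Big(\prod_{r \colon m_r=0} \Ret_r\Big)
		\Big(\prod_{r \colon m_r \geqslant 1} \Ret_r\Big).
\end{align*}
The products range over all programs defined above
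that meet the indicated conditions, in any order.
The last command of $\Read_\sigma$ is called the \emph{check}.
It needs a top of the form $-k(r,0)-1$, and replaces it with $-k(r,0)$.
For a string $x=\sigma_1 \ldots \sigma_m \in \Sigma^+$,
let $\widehat{\pi}_x$ be the program $\pi_{\sigma_1} \ldots \pi_{\sigma_m}$
with its first command replaced by $\{1\}$.

\begin{lemma}[Main lemma]\label{main_lemma}
A string $x \in \Sigma^+$ is in $L$ if and only if $\widehat{\pi}_x$ is balanced.
\end{lemma}

The proof relies on three claims describing the executions of $\widehat{\pi}_x$.
Call an execution \emph{clean}
if outcome~(c) of Lemma~\ref{try_lemma} never occurs in it.

\begin{claim}\label{clean_claim}
Every execution of $\widehat{\pi}_x$ from the empty stack to the empty stack is clean.
\end{claim}
\begin{proof}
Outcome~(c) leaves a counter $3$ in the stack.
Each of the subsequent programs $\{-1\}$, $\Start$, $\Adv_k$, $\Call_{k,r}$,
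the check, $\Ret_r$, $\push(-2)$ and $\End$
either keeps the stack, or appends counters to it,
or replaces a suffix that contains no counter $3$.
So the stack is not empty at the end.
\end{proof}

A \emph{configuration} is a stack
$F_0 \, F(r_1,i_1) \ldots F(r_d,i_d)$, with $d \geqslant 0$,
in which every frame $F(r_j,i_j)$ is immediately preceded
by a counter $-k$ with $\goal(k)=X_{r_j}$.
Its \emph{remainder} is the concatenation of the strings
$Y_{r_j,i_j+1} \ldots Y_{r_j,m_{r_j}}$, for $j=d, d-1, \ldots, 1$.
A configuration is \emph{reduced} if it has no frames or its top frame is not complete.
The only reduced configuration with an empty remainder is $F_0$.

\begin{claim}\label{read_claim}
The outcomes of the clean executions of $\Read_\sigma$ are as follows.
\begin{enumerate}
\item
	On the empty stack, with the first command replaced by $\{1\}$,
	they are the configurations $F_0 \, F(r,0)$, with $X_r=S$ and $\sigma_r=\sigma$.
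\item
	On a stack $\gamma\,(-2)$, where $\gamma=\gamma' F(r',i)$ is a configuration and $i<m_{r'}$,
	they are the configurations $\gamma' \, F(r',i+1) \, F(r,0)$,
	with $X_r=Y_{r',i+1}$ and $\sigma_r=\sigma$.
\item
	On a stack $\gamma\,(-2)$, where $\gamma$ is any other configuration, there are none.
\end{enumerate}
\end{claim}
\begin{proof}
Consider a stack $\gamma\,(-2)$.
The first command turns the top into $-1$, and $\Start$ leaves the stack unchanged.
As long as the top is $-1$, no $\Call$ can rewrite it, and the check cannot be passed.
So some $\Adv_k$ has to rewrite the stack.
This is possible exactly when $\gamma$ ends with a frame $F(r',i)$ with $i<m_{r'}$,
and then $k=k(r',i)$.
The new top is $-k^+-1$, where $k^+=k(r',i+1)$, and no other $\Adv$ can rewrite it.

Since $k^+$ is not of the form $k(r,0)$, the check still cannot be passed.
So some $\Call_{k^+,r}$ has to rewrite the stack,
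where $r$ is any rule with $X_r=\goal(k^+)$ and $\sigma_r=\sigma$.
The stack becomes $\gamma' \, F(r',i+1) \, (k(r,0), -k(r,0)-1)$.
No further $\Call$ can rewrite it, because $\goal(k(r,0))$ is undefined,
and the check completes the frame $F(r,0)$.
All stacks mentioned are open,
and therefore the programs that do not rewrite them can be passed with outcome~(a).

In the first case of the claim, the first command produces the stack $(1)$.
It is not open, and so $\Start$ has to rewrite it to $(k_0+2, -k_0-1)$.
No $\Adv$ can rewrite this stack,
and the rest of the argument is the same, with $k_0$ in place of $k^+$.
\end{proof}

\begin{claim}\label{close_claim}
Every outcome of $\Close$ on a configuration is a configuration with the same remainder.
If the top frame is of the form $F(r,0)$, then one of the outcomes is reduced.
\end{claim}
\begin{proof}
The program $\Ret_r$ can change a configuration only if its top counter is $-k(r,m_r)$,
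and then it removes the complete top frame, which contributes nothing to the remainder.

Let the top frame be $F(r,0)$.
If $m_r \geqslant 1$, then the configuration is already reduced.
Otherwise, remove this frame by the first product in $\Close$.
Suppose that this uncovers a complete frame $F(r',m_{r'})$.
Then $m_{r'} \geqslant 1$, since $\goal(k(r',m_{r'}))$ is defined,
and the second product can remove this frame too.
By~\eqref{last_property}, the symbol $X_{r'}$ is not the last symbol of any rule.
Hence, the frame below, if there is one, is not complete.
\end{proof}

Finally, by Lemma~\ref{erase_lemma},
the outcomes of $\push(-2)\,\End$ on a configuration $\gamma$
are the stack $\gamma\,(-2)$ and, if $\gamma=F_0$, also the empty stack.

\begin{proof}[Proof of Lemma~\ref{main_lemma} in the easy direction]
Let $x=\sigma_1 \ldots \sigma_m \in L$, and fix a leftmost derivation of $x$.
After $j \geqslant 1$ steps, its sentential form is $\sigma_1 \ldots \sigma_j \alpha_j$,
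where $\alpha_j \in N^*$ is empty only for $j=m$.
By induction on $j$, some execution of $\widehat{\pi}_x$
reaches a reduced configuration with remainder $\alpha_j$
at the end of the $j$-th occurrence of $\Close$.
Indeed, the rule used at the $j$-th step is applied by Claim~\ref{read_claim},
the configuration is made reduced by Claim~\ref{close_claim},
and, for $j<m$, the program $\push(-2)\,\End$ appends $-2$.
For $j=m$, the configuration is $F_0$,
and $\push(-2)\,\End$ can empty the stack.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main_lemma} in the hard direction]
Consider an execution of $\widehat{\pi}_x$ from the empty stack to the empty stack.
It is clean by Claim~\ref{clean_claim}.
The stack is never empty between two programs $\pi_\sigma$,
because the command $\{-1\}$ could not then be executed.
Hence, by Claims~\ref{read_claim} and~\ref{close_claim} and by induction on $j$,
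the stack at the end of the $j$-th occurrence of $\Close$ is a configuration,
and its remainder $\alpha_j$ satisfies
$S \Rightarrow^* \sigma_1 \ldots \sigma_j \alpha_j$.
The last of these configurations is emptied by $\push(-2)\,\End$, so it is $F_0$.
Its remainder is empty, and therefore $S \Rightarrow^* x$.
\end{proof}

Now write $\pi_\sigma=\{-1\}\pi'_\sigma$,
and define a homomorphism $h \colon \Sigma \to \{a,b,c\}^+$ by
\begin{equation*}
	h(\sigma) = \body(\{-1\}) \, \code(\pi'_\sigma) \, bc.
\end{equation*}
Since $\tagof(\{-1\})=bc$, the last two symbols of each image
supply the missing tag of the next one:
\begin{equation*}
	h(\sigma_1 \ldots \sigma_m)
	= \body(\{-1\}) \, \code(\pi'_{\sigma_1} \pi_{\sigma_2} \ldots \pi_{\sigma_m}) \, bc.
\end{equation*}
By Lemma~\ref{target_lemma}, the string $h(x)$ is in $L(G_{n,\Theta})$
if and only if $\widehat{\pi}_x$ is balanced,
and by Lemma~\ref{main_lemma} this holds if and only if $x \in L$.
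Thus, $L=h^{-1}(L(G_{n,\Theta}))$.

Apply this construction to a hardest language given by Theorem~\ref{greibach_theorem}.
Since a composition of homomorphisms is a homomorphism,
the resulting grammar serves for all context-free languages at once.
This proves the main result of the paper.

\begin{theorem}\label{main_theorem}
There is a category $A$ of order two over a single primitive category $p$,
all denominators in the chain of which are $p$ or $p/p$,
such that the grammar $G$ with the assignments
\begin{equation*}
	a \triangleright A, \qquad b \triangleright p/p, \qquad c \triangleright p
\end{equation*}
and with the target category $p \BS ((p/p) \BS ((p/p) \BS p))$
has the following property.
For every context-free language $L \subseteq \Sigma^+$
there is a homomorphism $h \colon \Sigma \to \{a,b,c\}^+$ with $L=h^{-1}(L(G))$.
\end{theorem}

In view of~\eqref{three_rules}, the theorem also has a consequence
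for ordinary context-free grammars.

\begin{corollary}
A hardest context-free language is defined by a context-free grammar
with two nonterminal symbols and four rules,
\begin{equation*}
	S \to U', \qquad P \to c \ | \ bP \ | \ bbPS,
\end{equation*}
where $U' \in \{b,P\}^* a \{b,P\}^*$.
\end{corollary}

\section{Lower bounds}\label{section_lower_bounds}

In this section, $G$ is a grammar with unique category assignment
and with an arbitrary target category $S$.
Its set of primitive categories is not restricted.
It will be shown that, once any of the resources in Theorem~\ref{main_theorem} is reduced,
the grammar can no longer define $z$ and $zz$ without also defining $zzz$.

\begin{lemma}\label{two_symbols_lemma}
Let the alphabet of $G$ have at most two symbols.
If $z, zz \in L(G)$, then $zzz \in L(G)$.
\end{lemma}
\begin{proof}
One can assume that the alphabet is $\{a,b\}$,
adding a symbol with the same category if necessary.
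Let $A_0, A_1, \ldots$ and $B_0, B_1, \ldots$
be the chains of the categories of $a$ and $b$.
Call a category $C$ \emph{productive} if $L_G(C) \neq \varnothing$.
By Proposition~\ref{head_proposition}, every productive category lies in one of the chains.

If the chains are disjoint, then the last step of a reduction to any category
is uniquely determined.
By induction on the reduction, each $L_G(C)$ then has at most one string,
contrary to the assumption.
So the chains have a first common element $M=A_i=B_j$,
and they coincide from this element on.

\begin{claim}
No category that follows $M$ in the chains is productive.
\end{claim}

Otherwise, take such a category with the smallest reduction tree.
It is smaller than $A_0$ and $B_0$, so the tree has a last step,
and the functor at this step is $M$ or follows $M$.
The argument at this step is productive and smaller than $M$.
Hence it also follows $M$ in the chains, and it has a smaller tree,
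which is a contradiction.

Thus, $M$ is never used as a functor.
Define the \emph{weight} of categories by $\wt(M)=1$,
by $\wt(q)=0$ for primitive $q \neq M$,
and by $\wt(C)=\wt(X)-\wt(Y)$ for every $C \neq M$ of the form $X/Y$ or $Y \BS X$.
The weight of a string is the sum of the weights of the categories of its symbols.
All reductions preserve the total weight,
and so $\wt(z)=\wt(S)=2\wt(z)$. Therefore, $\wt(S)=0$, and $S \neq M$.

A productive category $C \neq M$ lies in only one chain,
and the last step of a reduction to $C$ is uniquely determined.
Hence, cutting a reduction tree of $C$ at the topmost occurrences of $M$
gives a string $e(C) \in \{a,b,M\}^+$ that depends only on $C$,
and $L_G(C)$ is obtained from $e(C)$
by replacing each $M$ with a string from $L_G(M)$.
Since $L_G(S)$ has at least two strings,
$e(S)$ contains $M$, and $L_G(M)$ has at least two strings.

In the same way, all reduction trees of $M$ with the head $a$,
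cut at the topmost occurrences of $M$ below the root, give one string $e_a$,
and those with the head $b$ give one string $e_b$.
A smallest tree of $M$ shows that one of these strings exists and does not contain $M$;
let it be $e_b=v \in \{a,b\}^+$.
Since $L_G(M) \neq \{v\}$, the string $e_a$ exists as well.
So all $A_l$ with $l<i$, all $B_m$ with $m<j$, and their denominators are productive.
None of the strings $e(B_m)$ contains $M$.
It follows that $S=A_k$ for some $k<i$.
Let $D_l$ be the denominator of $A_l$.

\begin{claim}
There is $l<k$, such that $u=e(A_l)$ does not contain $M$,
and $D_l=D_{l+1}=\ldots=D_{i-1}=M$.
\end{claim}

A denominator $D_l$ with $l<i$ cannot be $A_{l'}$ with $l'<i$.
Indeed, comparing sizes gives $l'>l$,
and then every reduction tree of $A_{l'}$ would contain a smaller one.
So $D_l$ is $M$ or some $B_m$ with $m<j$.
Similarly, the denominator of $B_m$, for $m<j$, is not any $B_{m'}$ with $m'<j$.
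As $v$ does not contain $M$, this denominator is some $A_s$ with $s<i$,
for which $e(A_s)$ does not contain $M$.

Since $e(A_k)$ contains $M$, there is a least $l<k$ with $D_l=M$.
For $s<i$, the string $e(A_s)$ contains $M$ if and only if $s>l$.
Suppose that $D_{l'}=B_m$, where $l<l'<i$ and $m<j$.
Then the denominator of $B_m$ is $A_s$ with $s \leqslant l$,
and the sizes of these categories satisfy $|A_s|<|B_m|<|A_{l'}|<|A_s|$.
This contradiction proves the claim.

By the claim, $\wt(S)=1-(i-k)$, and so $k=i-1$.
Thus, $S$ is $M/M$ or $M \BS M$; by symmetry, let $S=M/M$.
Then, for some $f \geqslant 0$ and $g \geqslant 1$,
\begin{equation*}
	e_a=M^f u M^g, \qquad e(S)=M^f u M^{g-1}.
\end{equation*}

\textbf{Case $f \geqslant 1$.}
Write $z=yz'$, where $y \in L_G(M)$ replaces the first $M$ of $e(S)$.
Since $z$ is reducible to $M/M$, the string $zzy$ is in $L_G(M)$.
Using it instead of $y$ shows that $zzyz'=zzz$ is in $L_G(S)$.

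\textbf{Case $f=0$.}
Here $\wt(u)=1-g \leqslant 0$ and $\wt(v)=1$,
so $u$ and $v$ are not powers of the same string.
Any two such strings form a code~\cite[Ch.~1]{Lothaire}:
every string has at most one factorization into $u$ and $v$.
In the rest of the proof, only prefixes made of whole factors are considered.
The language $L_G(M)$ is defined by the rules $M \to v \ | \ uM^g$.
Its strings have weight $1$,
and, by induction on the derivation, their proper prefixes have weight at most $0$.
Hence, every non-empty proper prefix of a string in $L_G(S)=u L_G(M)^{g-1}$
has weight at most $(1-g)+(g-2)=-1$.
However, by the uniqueness of factorization, $z$ is such a prefix of $zz$,
and its weight is $0$. So this case is impossible.
\end{proof}

\begin{lemma}\label{first_order_lemma}
Let all categories assigned by $G$ be of order at most one.
If $z, zz \in L(G)$, then $zzz \in L(G)$.
\end{lemma}
\begin{proof}
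As $z$ and $zz$ are both reducible to $S$, all counts in $S$ are zero.
The category $S$ lies in the chain of an assigned category,
so it is obtained from a primitive category $q$ by divisions by primitive categories.
Therefore, $S$ is $q/q$ or $q \BS q$; by symmetry, let $S=q/q$.

Let $z=xdy$, where $d$ is the head of a reduction to $S$.
In a reduction of $zz=xdyxdy$ to $S$,
at least one of the two marked occurrences of $d$ is not the head of the whole string.
The largest subtree headed by this occurrence is used as an argument,
and so its category is primitive.
Hence, this subtree goes through the entire chain of the category of $d$.
In particular, some substring $x_1dy_1$ around this occurrence
is reduced to $q/q$ with the head $d$,
and then applied to an argument $q$.

In Proposition~\ref{head_proposition},
the conditions on the two sides of the head are independent.
Thus, $x_1dy$ and $xdy_1$ are also reducible to $q/q$.
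Since $q/q; q/q; q$ is reducible to $q$,
replacing $x_1dy_1$ with $x_1dy \, xdy_1$ gives a string in $L(G)$.
This replacement inserts $yxd$ after a marked occurrence of $d$,
and for either occurrence the result is $zzz$.
\end{proof}

\begin{lemma}\label{one_division_lemma}
Let the categories assigned by $G$ use only one of the two divisions.
Then $z$ and $zz$ cannot both be in $L(G)$.
\end{lemma}
\begin{proof}
By symmetry, let only right division be used.
It is claimed that if $x$ and $xx'$ are reducible to the same category $C$,
then $x'$ is empty. The proof is by induction on $|xx'|$.
Both reductions have the first symbol as the head,
and $C$ occurs in the chain of its category only once.
By Proposition~\ref{head_proposition}, both strings consist of this symbol
followed by strings reducible to the same denominators $D_0, \ldots, D_{i-1}$.
By the induction hypothesis, applied from left to right,
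the corresponding strings coincide.
\end{proof}

If $h^{-1}(L(G))$ contains $\sigma$ and $\sigma\sigma$,
then the three lemmata apply to $z=h(\sigma)$.
This yields the following theorem.

\begin{theorem}\label{lower_bound_theorem}
Let $G$ be a categorial grammar with unique category assignment,
which has at most two symbols,
or assigns only categories of order at most one,
or assigns only categories with the same one kind of division.
Then there is no homomorphism $h$ with $h^{-1}(L(G))=\{\sigma, \sigma\sigma\}$.
\end{theorem}

\begin{corollary}
A hardest context-free language can be defined
by a categorial grammar with unique category assignment
that has at most $k$ symbols, at most $m$ primitive categories,
and assigned categories of order at most $o$,
if and only if $k \geqslant 3$, $m \geqslant 1$ and $o \geqslant 2$.
\end{corollary}

The same thresholds apply if the grammar
is allowed to depend on the language being encoded,
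because Theorem~\ref{lower_bound_theorem} concerns a single language.

\section{Conclusion}

The size of the alphabet, the number of primitive categories and the order of categories
needed for encoding all context-free languages under unique category assignment
are now known exactly.
One parameter that has not been optimized is the length of the category $A$.
It is quadratic in $n$, where $n$ comes from a normal form grammar for Greibach's language,
and it would be interesting to find a short category with the same property.

Another question is what first-order grammars can encode.
By Lemma~\ref{first_order_lemma}, they miss a finite language,
but the argument depends on the absence of end-markers.
The results of this paper do not determine
whether every context-free language becomes an inverse homomorphic image
of a first-order language once end-markers are added to its strings.

\end{document}
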